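\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\Rm}{\mathbb R^m}
\newcommand{\Rk}{\mathbb R^k}
\newcommand{\Sk}{\mathbb S^{k-1}}
\newcommand{\Sm}{\mathbb S^{m-1}}
\newcommand{\Ba}{\mathscr B_\alpha}
\newcommand{\Lo}{\mathscr L}
\newcommand{\V}{\mathscr V}
\newcommand{\K}{\mathscr K}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The sharp Rellich estimate]{The sharp Rellich estimate for the Baouendi-Grushin operator and for groups of Heisenberg type}
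\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Baouendi-Grushin operators. Groups of Heisenberg type. Helmholtz equation. Rellich type estimates}
\subjclass{35H20, 35J70, 35B40, 35B53}

\begin{abstract}
We prove that a nontrivial solution of the Helmholtz equation for $\Delta_z+\frac{|z|^{2\alpha}}4\Delta_\sigma$ outside a gauge ball of $\Rm\times\Rk$ has $L^2$ mass at least $MR^{\alpha+1}$ on large rings of radii $R$ and $2R$, and that it is not in $L^p$ for any finite $p\le \frac{2k}{k-1}$. Both results are best possible. They hold for all $m,k\ge1$ and $\alpha>0$, and also in every group of Heisenberg type.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A solution of the Helmholtz equation in an exterior domain cannot be too small at infinity. The classical form of this principle is due to Rellich \cite{Rel}: if $\kappa>0$ and $f\not\equiv0$ satisfies $\Delta f=-\kappa^2f$ outside a ball of $\R^n$, then for some $M>0$ and all large $R$
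\begin{equation}\label{rellich}
\int_{R<|x|<2R}|f|^2dx\ \ge\ MR.
\end{equation}
Kato \cite{Ka} and Agmon \cite{A} obtained lower bounds of this kind for Schr\"odinger operators, and Littman \cite{Li} and H\"ormander \cite{Ho} for general operators with constant coefficients. Banerjee and Garofalo deduced from \eqref{rellich} in \cite{BG1} that $f\notin L^p$ when $0<p\le\frac{2n}{n-1}$, and this range cannot be enlarged.

In this paper we determine the exact counterparts of these facts for the operator of Baouendi \cite{B} and Grushin \cite{Gr},
\begin{equation}\label{Ba}
\Ba=\Delta_z+\frac{|z|^{2\alpha}}4\Delta_\sigma,\qquad x=(z,\sigma)\in\Rm\times\Rk=\RN,
\end{equation}
where $m,k\ge1$ and $\alpha>0$. Its natural gauge, introduced in \cite{Gjde}, and its homogeneous dimension are
\begin{equation}\label{rho}
\rho(z,\sigma)=\left(|z|^{2(\alpha+1)}+4(\alpha+1)^2|\sigma|^2\right)^{\frac1{2(\alpha+1)}},\qquad Q=m+(\alpha+1)k.
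\end{equation}
We fix $R_0>0$ and let $\Om_0=\{x\in\RN\mid\rho(x)>R_0\}$.

A close relative of $\mathscr B_1$ is the horizontal Laplacian of a group of Heisenberg type \cite{Kap}. In logarithmic coordinates it reads
\begin{equation}\label{DH}
\Delta_H=\Delta_z+\frac{|z|^2}4\Delta_\sigma+\sum_{\ell=1}^k(J_\ell z\cdot\nabla_z)\,\p_{\sigma_\ell},
\end{equation}
where $J_1,\dots,J_k$ are real skew-symmetric $m\times m$ matrices such that $J_\xi=\sum_\ell\xi_\ell J_\ell$ satisfies $J_\xi^2=-|\xi|^2I$ for all $\xi\in\Rk$. The Heisenberg groups correspond to $k=1$. We treat the two operators together. Throughout the paper $\Lo$ stands for either of the following:
\begin{itemize}
\item[(G)] $\Lo=\Ba$, with arbitrary $m,k\ge1$ and $\alpha>0$;
\item[(H)] $\Lo=\Delta_H$, in which case we set $\alpha=1$ in all formulas.
\end{itemize}
The equation we study is
\begin{equation}\label{helm}
\Lo f=-\kappa^2f\quad\text{in }\Om_0,\qquad\kappa>0.
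\end{equation}

Let us recall what is known in case (G). Garofalo and Shen \cite{GS}, whose work also allows for a potential, proved that the integral of $|f|^2$ over the ring $\{R<\rho<2R\}$ stays bounded away from zero as $R\to\infty$, unless $f\equiv0$. Under the restriction $Q\ge3$, Banerjee and Garofalo \cite[Theorems 1.1 and 1.2]{BG2} improved this to
\begin{equation}\label{BGest}
\int_{R<\rho<2R}|f|^2dx\ \ge\ MR,
\end{equation}
and inferred that $f\notin L^p(\Om_0)$ for $0<p\le\frac{2Q}{Q-1}$.\footnote{We refer to the arXiv text of \cite{BG2}. The bibliography of \cite{G26} lists a paper by the same authors, \emph{An improved Rellich type estimate for the eigenfunctions of the Baouendi-Grushin operator}, as forthcoming in J. Anal. Math. It is presumably the journal version of \cite{BG2}; we have not seen it.} In case (H) these results apply to solutions which are radial in $z$, since on such functions $\Delta_H=\mathscr B_1$. Whether the theorems of \cite{Rel} and \cite{BG1} have analogues in groups of Heisenberg type was asked by Ganguly \cite[Section 4]{Ga}, who had obtained such analogues in noncompact symmetric spaces of rank one.

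Although \eqref{BGest} has the same form as \eqref{rellich}, it turns out that no solution grows at the linear rate. Our main result gives the true rate, with no restriction on $Q$ and no symmetry assumption.

\begin{theorem}\label{T:main}
In both cases \emph{(G)} and \emph{(H)}, let $f\not\equiv0$ be a solution of \eqref{helm}. Then there are $M>0$ and $R_1>R_0$, depending on $f$, such that
\begin{equation}\label{main}
\int_{R<\rho<2R}|f|^2dx\ \ge\ MR^{\alpha+1}\qquad\text{for all }R>R_1.
\end{equation}
The exponent is best possible: there is a nontrivial solution in all of $\RN$ for which the left-hand side is $O(R^{\alpha+1})$.
\end{theorem}

The critical exponent of integrability depends only on $k$. Since $k<Q$, it is always larger than $\frac{2Q}{Q-1}$.

\begin{theorem}\label{T:liouville}
In both cases \emph{(G)} and \emph{(H)}, let $f$ be a solution of \eqref{helm}. If $f\in L^p(\Om_0)$ for some $0<p<\infty$ with $(k-1)p\le2k$, then $f\equiv0$. There is a nontrivial solution in $\RN$ which is bounded and belongs to $L^p(\RN)$ whenever $(k-1)p>2k$.
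\end{theorem}

H\"older's inequality applied to \eqref{main} does not reach the range in Theorem \ref{T:liouville}. We derive both theorems from the following stronger estimate. Its rings have gauge width of order $R^{-\alpha}$ instead of $R$, and it contains a weight with arbitrarily fast polynomial decay in $z$. We write $\jb y=(1+|y|^2)^{1/2}$.

\begin{theorem}\label{T:thin}
In both cases \emph{(G)} and \emph{(H)}, let $f\not\equiv0$ be a solution of \eqref{helm}. For every $1\le p<\infty$, $\nu\ge0$ and $\ve>0$ there is $M>0$ such that for all sufficiently large $s$
\begin{equation}\label{thin}
\int_{s<\rho^{\alpha+1}<s+\ve}|f|^p\,\jb z^{-\nu}dx\ \ge\ M\,s^{(k-1)(1-\frac p2)}.
\end{equation}
There is a nontrivial solution in $\RN$ for which, whatever $p,\nu,\ve$ are, the left-hand side is $O(s^{(k-1)(1-\frac p2)})$.
\end{theorem}

\begin{remark}\label{R:point}
By \eqref{thin} with $p=1$ and \eqref{vol} below, a solution of \eqref{helm} which is $o(\rho^{-(\alpha+1)(k-1)/2})$ at infinity vanishes identically. In particular, when $k=1$, and thus in every Heisenberg group, no nontrivial solution tends to zero at infinity.
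\end{remark}

The exponents have a simple explanation. At a frequency $\xi\ne0$ in the variable $\sigma$, the operator $-\Ba$ becomes $-\Delta_z+\frac{|\xi|^2}4|z|^{2\alpha}$, whose potential is confining. The subspace $\{z=0\}$ therefore acts as a $k$-dimensional waveguide, and it meets the gauge sphere of radius $R$ in a Euclidean sphere of radius comparable to $R^{\alpha+1}$. When $\alpha=1$, for instance, an extremal solution is
\[
e^{-\frac{\kappa^2|z|^2}{2m}}\int_{\Sk}e^{\frac{2i\kappa^2}m\omega\cdot\sigma}d\omega.
\]
Guided waves of this kind are familiar in harmonic analysis on the Heisenberg group, see \cite{Mu}, \cite{Str}. The exponent $\frac{2k}{k-1}$ appears in the work of Narayanan, Sanjay and Yasser \cite{NSY} on the injectivity of spherical means in groups of Heisenberg type, where the functions are defined on the whole group. In our setting there are two difficulties. The function $f$ is defined only in $\Om_0$ and is not known to be tempered, so we cannot take its Fourier transform. Moreover, the guided waves have infinitely many frequencies, and these accumulate at $\xi=0$, where the confinement is lost.

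We do not use the monotonicity formulas of \cite{GS} and \cite{BG2}. We argue by duality, in the spirit of the constant coefficient theory in \cite{Li}, \cite{Ho}. If $f$ violates \eqref{thin}, Green's formula shows that the source obtained by cutting off $f$ is orthogonal to all guided waves. The accumulation of the frequencies now helps, because it forces certain entire functions to vanish identically. It follows that $f$ agrees near infinity with a solution in all of $\RN$. A second family of test functions shows that this solution is a polynomial in $\sigma$, and then that it is zero. The method relies on translation invariance in $\sigma$, and we do not treat the potentials allowed in \cite{GS}.

The paper is arranged as follows. Section \ref{S:prelim} contains the notation and some basic estimates. In Section \ref{S:test} we construct the two families of test functions, see Lemma \ref{L:modes} and Proposition \ref{P:source}. The three theorems are proved in Section \ref{S:proof}.

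\section{Preliminaries}\label{S:prelim}

We have $\Lo=\sum_jX_j^2$, where in case (G) the vector fields $X_j$ are $\p_{z_i}$ and $\frac{|z|^\alpha}2\p_{\sigma_\ell}$, and in case (H) they are $\p_{z_i}+\frac12\sum_\ell(J_\ell z)_i\p_{\sigma_\ell}$. The latter are left-invariant for the group law
\begin{equation}\label{law}
(z,\sigma)\circ(z',\sigma')=\left(z+z',\ \sigma+\sigma'+\tfrac12(J_1z\cdot z',\dots,J_kz\cdot z')\right).
\end{equation}
We write $\nabla_Xu=(X_ju)_j$, and reserve $\nabla$ for the Euclidean gradient. In both cases $\Lo$ is formally symmetric, and
\begin{equation}\label{coef}
\Lo=\sum_{i,j=1}^Na_{ij}(z)\p_{x_i}\p_{x_j},\qquad a_{ij}\ \text{real},\quad|a_{ij}(z)|\le C\jb z^{2\alpha}.
\end{equation}
Under the dilations $(z,\sigma)\mapsto(\lambda z,\lambda^{\alpha+1}\sigma)$ the gauge has degree one and $\Lo$ has degree two. After changing $R_0$ and $\ve$ we may thus assume that $\kappa=1$, and we do so from now on. We set
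\[
P=\Lo+1,\qquad\gamma=\frac{k-1}2,\qquad\tau=\rho^{\alpha+1},\qquad A_s=\{s<\tau<s+\ve\},
\]
where $\ve>0$ is fixed, and we let $D_r=\{z\in\Rm\mid|z|<r\}$. Integrals over $\mathbb S^0=\{\pm1\}$ are sums.

Functions are complex valued. For $u,h\in L^2_{loc}$, the equation $Pu=h$ in an open set means that $\int uP\varphi\,dx=\int h\varphi\,dx$ for all $\varphi\in C_0^\infty$ supported there, and hence for all such $\varphi\in C^2_0$. By a \emph{solution} of \eqref{helm} we mean a continuous function $f$ with $\nabla_Xf\in L^2_{loc}(\Om_0)$ and $Pf=0$ in $\Om_0$. This includes $C^2$ solutions, as well as those of class $\Gamma^2$ considered in \cite{BG2}.

\begin{lemma}\label{L:gauge}
In the region $\{\tau\ge1\}$ the function $\tau$ is $C^2$, and
\begin{equation}\label{tau}
|\nabla\tau|\le C\jb z^\alpha,\qquad|\nabla^2\tau|\le C\jb z^{2\alpha},\qquad\tau\le C\jb z^{\alpha+1}\jb\sigma.
\end{equation}
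If $s\ge1$ and $|z|^{\alpha+1}\le s/2$, the section $\{\sigma\mid(z,\sigma)\in A_s\}$ is a Euclidean ring centred at the origin, whose radii are comparable to $s$ and whose width is comparable to $\ve$. If $\nu>m+\alpha+1$, then
\begin{equation}\label{vol}
\int_{A_s}\jb z^{-\nu}dx\le Cs^{k-1},\qquad s\ge1.
\end{equation}
\end{lemma}

\begin{proof}
We have $\tau^2=|z|^{2\alpha+2}+4(\alpha+1)^2|\sigma|^2\in C^2(\RN)$. This gives the first and the third inequality in \eqref{tau}, and the second follows from $\tau\nabla^2\tau=\frac12\nabla^2(\tau^2)-\nabla\tau\otimes\nabla\tau$. For fixed $z$ we have $2(\alpha+1)|\sigma|=(\tau^2-|z|^{2\alpha+2})^{1/2}$. When $\tau\ge2|z|^{\alpha+1}$, the right-hand side lies between $\tau/2$ and $\tau$, and its derivative in $\tau$ lies between $1$ and $2$. This proves the claim about the sections, and shows that their measure is at most $Cs^{k-1}$. If instead $|z|^{\alpha+1}>s/2$, the section has measure at most $Cs^k\le 2Cs^{k-1}|z|^{\alpha+1}$. Integrating in $z$ we obtain \eqref{vol}.
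\end{proof}

We need only a weak form of unique continuation.

\begin{lemma}\label{L:ucp}
Let $0<a\le b$, and let $u\in L^2_{loc}$ satisfy $Pu=0$ in $\{\rho>a\}$. If $u=0$ in $\{|z|>b\}$, then $u=0$ a.e. in $\{\rho>a\}$.
\end{lemma}

\begin{proof}
In case (G) the operator is elliptic with analytic coefficients where $z\ne0$, so $u$ is real analytic in $\{\rho>a,\ z\ne0\}$. For each point $(z,\sigma)$ of this set, the ray $(\lambda z,\sigma)$, $\lambda\ge1$, stays in the set and enters $\{|z|>b\}$. Hence $u(z,\sigma)=0$.

In case (H) we use two classical results on a sum of squares of analytic vector fields satisfying H\"ormander's rank condition in a connected open set. Its distribution solutions are smooth \cite{Ho67}, and they vanish identically if they vanish on a nonempty open subset \cite[Section 4]{Bo}. We apply them to $e^yu(x)$, which is annihilated by $\Delta_H+\p_y^2$ in $\{\rho>a\}\times\R$.
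\end{proof}

Let $\hat u(z,\xi)=\int_{\Rk}e^{-i\xi\cdot\sigma}u(z,\sigma)d\sigma$. We set $J_\xi=0$ in case (G), and $\Theta_\xi=J_\xi z\cdot\nabla_z$ in both cases. Then $\widehat{P\varphi}(\cdot,\xi)=P_\xi\hat\varphi(\cdot,\xi)$ and $P(e^{i\xi\cdot\sigma}U(z))=e^{i\xi\cdot\sigma}P_\xi U$, where
\begin{equation}\label{Pxi}
P_\xi=\Delta_z-\frac{|\xi|^2}4|z|^{2\alpha}+i\Theta_\xi+1.
\end{equation}
The vector field $\Theta_\xi$ is divergence free and tangent to the spheres $\p D_r$. In particular, $P_\xi$ is formally self-adjoint in $L^2(\Rm)$.

\begin{lemma}\label{L:apriori}
There is $c>0$ such that for all $\xi\in\Rk$ and $U\in C_0^\infty(\Rm)$
\begin{equation}\label{gap}
\int_{\Rm}(U-P_\xi U)\,\overline U\,dz\ \ge\ c\,|\xi|^{\frac2{\alpha+1}}\int_{\Rm}|U|^2dz.
\end{equation}
For every $a>0$ there is $C_a$, independent of $\xi$, such that
\begin{equation}\label{apriori}
\|U\|_{L^2}\le C_a\|P_\xi U\|_{L^2}\qquad\text{for all }U\in C_0^\infty(D_a).
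\end{equation}
\end{lemma}

\begin{proof}
In \eqref{gap} we may assume $\xi\neq0$. In case (G) the inequality follows by scaling from the positivity of the lowest eigenvalue of $-\Delta+\frac14|z|^{2\alpha}$. In case (H), consider the skew-symmetric operators $\mathcal D_e=e\cdot\nabla_z+\frac i2J_\xi z\cdot e$, $e\in\Rm$. The left-hand side of \eqref{gap} is the sum of $\|\mathcal D_eU\|^2_{L^2}$ over any orthonormal basis. If $|e|=1$ and $e'=J_\xi e/|\xi|$, then $e,e'$ are orthonormal and $[\mathcal D_e,\mathcal D_{e'}]=i|\xi|$. Hence $|\xi|\|U\|_{L^2}^2\le2\|\mathcal D_eU\|_{L^2}\|\mathcal D_{e'}U\|_{L^2}$, which gives \eqref{gap} with $c=1$.

When $c|\xi|^{2/(\alpha+1)}\ge2$, \eqref{gap} implies \eqref{apriori} with constant $1$. So if \eqref{apriori} failed, there would be a convergent sequence $\xi_j\to\xi$ and functions $U_j\in C_0^\infty(D_a)$ with $\|U_j\|_{L^2}=1$ and $\|P_{\xi_j}U_j\|_{L^2}\to0$. Pairing $P_{\xi_j}U_j$ with $U_j$ we find $\|\nabla U_j\|_{L^2}^2\le C(1+\|\nabla U_j\|_{L^2})$. A subsequence therefore converges in $L^2$ to a function $U\ne0$ which is supported in $\overline D_a$ and solves $P_\xi U=0$ in $\Rm$. This is impossible, since $U$ is real analytic in $\Rm\setminus\{0\}$, and every component of this set is unbounded.
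\end{proof}

The last result of this section is used only for the range $p<1$ of Theorem \ref{T:liouville}. In case (G) it is a variant of \cite[Proposition 2.3]{BG2}.

\begin{proposition}\label{P:moser}
If a solution $f$ of \eqref{helm} belongs to $L^p(\Om_0)$ for some $0<p<2$, then it is bounded in $\{\rho>R_0+2\}$.
\end{proposition}

\begin{proof}
We run Moser's iteration on the rings $K_r=\{|\rho-R|<r\}$, where $R>R_0+2$ and $\frac12\le r\le1$. We may assume that $f$ is real. Since $Q>2$, the Sobolev inequality $\|\varphi\|_{L^{2Q/(Q-2)}}\le C\|\nabla_X\varphi\|_{L^2}$ holds for compactly supported functions in $\RN$, see \cite{FGW}, \cite{Mo} for (G) and \cite{Fo} for (H). Let $\frac12\le r<r'\le1$. Since $|\nabla_X\rho|=|z|^\alpha\rho^{-\alpha}\le1$, there is a cutoff $0\le\eta\le1$ supported in $K_{r'}$, with $\eta=1$ on $K_r$ and $|\nabla_X\eta|\le2/(r'-r)$. Testing the equation with $\eta^2|f|^{q-2}f$, where $q\ge2$, and applying the Sobolev inequality to $\eta|f|^{q/2}$, we obtain
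\[
\|f\|_{L^{qQ/(Q-2)}(K_r)}\le\left(\frac{Cq}{r'-r}\right)^{2/q}\|f\|_{L^q(K_{r'})},
\]
with $C$ independent of $R$. Iteration and Young's inequality give
\[
\sup_{K_r}|f|\le\frac C{(r'-r)^{Q/2}}\|f\|_{L^2(K_{r'})}\le\frac12\sup_{K_{r'}}|f|+\frac{C'}{(r'-r)^{Q/p}}\|f\|_{L^p(\Om_0)}.
\]
The usual absorption lemma \cite[Chapter 4]{HL} now yields $\sup_{K_{1/2}}|f|\le C\|f\|_{L^p(\Om_0)}$, uniformly in $R$.
\end{proof}

\section{Two families of test functions}\label{S:test}

For $\nu\ge0$ we denote by $\V_\nu$ the space of the functions $v\in C^2(\RN)$ such that $Pv$ has compact support and, for some $C=C(v)$,
\begin{equation}\label{decay}
|v(z,\sigma)|+|\nabla v(z,\sigma)|\le C\jb z^{-\nu}\jb\sigma^{-\gamma}\qquad\text{in }\RN.
\end{equation}
This space is invariant under complex conjugation. The purpose of this section is to produce enough of its elements.

\subsection{Guided waves}
Let $\mathscr H_d$ be the space of harmonic polynomials in $\Rm$ which are homogeneous of degree $d\ge0$, with the inner product of $L^2(\Sm)$. For $\omega\in\Sk$, the rotations $e^{\theta J_\omega}$ form a $2\pi$-periodic group with generator $\Theta_\omega$. They equal $I$ in case (G), and $\cos\theta\,I+\sin\theta\,J_\omega$ in case (H). Consequently, the operators
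\[
\Pi_q^\omega Y(z)=\frac1{2\pi}\int_0^{2\pi}e^{-iq\theta}\,Y(e^{\theta J_\omega}z)\,d\theta,\qquad q\in\mathbb Z,
\]
are mutually orthogonal projections of $\mathscr H_d$ whose sum is the identity, and $\Theta_\omega\Pi_q^\omega Y=iq\,\Pi_q^\omega Y$. The coefficients of $\Pi_q^\omega Y$ are polynomials in $\omega$. In case (G) only $\Pi_0^\omega$ is nonzero, and there \emph{we always take $q=0$}.

With $n=m+2d$ and $t\in\mathbb C$, let $F=F_{d,q}(r,t)$ be the solution of
\begin{equation}\label{ode}
F''+\frac{n-1}rF'+\left(1-qt-\frac{t^2}4r^{2\alpha}\right)F=0,\qquad F(0)=1,\quad F'(0)=0.
\end{equation}
This problem is equivalent to the Volterra equation
\[
F(r)=1+\int_0^r\int_0^s\left(\frac ys\right)^{n-1}\left(\frac{t^2}4y^{2\alpha}+qt-1\right)F(y)\,dy\,ds.
\]
The latter has a unique continuous solution, and the successive approximations converge locally uniformly in $(r,t)\in[0,\infty)\times\mathbb C$. Thus $F_{d,q}$ is continuous in $(r,t)$, entire in $t$, and real for real $t$. In the variable $r$ it is $C^2$ on $[0,\infty)$ and real analytic on $(0,\infty)$. By \eqref{Pxi} and \eqref{ode}, for $t>0$, $\omega\in\Sk$ and $Y\in\mathscr H_d$ the function
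\begin{equation}\label{Phi}
\Phi(z)=F_{d,q}(|z|,t)\,\Pi_q^\omega Y(z)
\end{equation}
is a $C^2$ solution of $P_{t\omega}\Phi=0$ in $\Rm$.

\begin{lemma}\label{L:dense}
Let $a,t>0$ and $\omega\in\Sk$. Every $W\in L^2(D_a)$ with $P_{t\omega}W=0$ in $D_a$ lies in the closed linear span in $L^2(D_a)$ of the functions \eqref{Phi}.
\end{lemma}

\begin{proof}
The principal part of $P_{t\omega}$ is the Laplacian, its first order coefficients are smooth, and its potential is locally H\"older continuous. Hence $W\in C^2(D_a)$. Moreover, $W$ is real analytic away from the origin. Choose an orthonormal basis of $L^2(\Sm)$ each element of which lies in one of the spaces $\Pi_q^\omega\mathscr H_d$. For such an element $Y$, let $\Phi$ be as in \eqref{Phi}, and set $W_Y(r)=\int_{\Sm}W(r\zeta)\overline{Y(\zeta)}\,d\zeta$. Since $\int_{D_r}\Theta_\omega(W\overline\Phi)\,dz=0$, Green's formula gives for $0<r<a$
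\[
0=\int_{D_r}\left(\overline\Phi\,P_{t\omega}W-W\,\overline{P_{t\omega}\Phi}\right)dz=\int_{\p D_r}\left(\overline\Phi\,\p_rW-W\,\p_r\overline\Phi\right).
\]
This says that the Wronskian of the analytic functions $W_Y(r)$ and $r^dF_{d,q}(r,t)$ vanishes on $(0,a)$. As the second is not identically zero, the first is a constant multiple of it. Thus each term of the expansion $W(r\zeta)=\sum_YW_Y(r)Y(\zeta)$, which converges in $L^2(D_a)$, is a multiple of a function \eqref{Phi}.
\end{proof}

For a sequence of values of $t$ the functions \eqref{Phi} decay at infinity. It is essential for us that this sequence has a finite limit.

\begin{lemma}\label{L:modes}
For each $d$ and $q$ there is a sequence $t_j>0$, with $t_j\to0$, having the following property. For all $Y\in\mathscr H_d$ and $g\in C^\infty(\Sk)$, the function
\begin{equation}\label{mode}
v(z,\sigma)=F_{d,q}(|z|,t_j)\int_{\Sk}e^{it_j\omega\cdot\sigma}\,\Pi_q^\omega Y(z)\,g(\omega)\,d\omega
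\end{equation}
solves $Pv=0$ in $\RN$, and belongs to $\V_\nu$ for every $\nu\ge0$.
\end{lemma}

\begin{proof}
The potential of the operator $-\Delta+\frac14|y|^{2\alpha}$ in $\R^n$, $n=m+2d$, tends to infinity. This operator thus has compact resolvent, and its eigenfunctions decay exponentially, see \cite[Section XIII.14]{RS}. By interior elliptic estimates they are $C^2$, and their gradients decay exponentially as well. Restricting to radial functions, we obtain eigenfunctions $\phi_j(|y|)$ with eigenvalues $0<\lambda_j\to\infty$. For $t>0$ the function $F(r)=\phi_j(t^{1/(\alpha+1)}r)$ satisfies
\[
F''+\frac{n-1}rF'+\left(\lambda_jt^{\frac2{\alpha+1}}-\frac{t^2}4r^{2\alpha}\right)F=0,\qquad F'(0)=0.
\]
This is the equation in \eqref{ode} when $\lambda_jt^{2/(\alpha+1)}+qt=1$. Accordingly, we let $t_j=\lambda_j^{-(\alpha+1)/2}$ in case (G). In case (H) we discard the finitely many $j$ with $\lambda_j+q\le0$, and let $t_j=(\lambda_j+q)^{-1}$. By uniqueness for the Volterra equation, $\phi_j(t_j^{1/(\alpha+1)}r)=\phi_j(0)F_{d,q}(r,t_j)$, and in particular $\phi_j(0)\ne0$. Hence $F_{d,q}(\cdot,t_j)$ and its derivative decay exponentially.

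The equation $Pv=0$ holds because the functions \eqref{Phi} are annihilated by $P_{t\omega}$. The integral in \eqref{mode} and its first derivatives are polynomials in $z$ with coefficients of the form $\int_{\Sk}e^{it_j\omega\cdot\sigma}\tilde g(\omega)d\omega$, where $\tilde g\in C^\infty(\Sk)$. These coefficients are $O(\jb\sigma^{-\gamma})$. For $k=1$ this is obvious, and for $k\ge2$ it is the stationary phase estimate \cite[Chapter VIII, \S3]{St}. This proves \eqref{decay}.
\end{proof}

\subsection{Solutions with a compactly supported source}
We begin with an estimate for the Euclidean Helmholtz equation which is uniform across the threshold $\mu=0$. The derivative on the source is needed for this uniformity when $k\le2$.

\begin{lemma}\label{L:scalar}
Let $\mu_0>0$, $b\in C_0^\infty(\Rk)$ and $1\le\ell\le k$. There is a function $e(\mu,\sigma)$ on $(-\infty,\mu_0]\times\Rk$, Borel measurable in $\mu$ and smooth in $\sigma$, such that
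\[
(\Delta_\sigma+\mu)\,e=\p_\ell b,\qquad|\p_\sigma^\beta e(\mu,\sigma)|\le C_\beta\jb\sigma^{-\gamma}
\]
for every multi-index $\beta$, with $C_\beta$ independent of $\mu$.
\end{lemma}

\begin{proof}
Let $E_1$, $E_0$, $E_{-1}$ be the standard radial fundamental solutions in $\Rk$ of $\Delta+1$ (outgoing), $\Delta$, and $\Delta-1$ (decaying). Their radial derivatives are constant multiples of $r^{1-k/2}H^{(1)}_{k/2}(r)$, $r^{1-k}$ and $r^{1-k/2}K_{k/2}(r)$, respectively. The behaviour of the Bessel functions at zero and at infinity gives
\[
|\nabla E_1(\sigma)|\le C(|\sigma|^{1-k}+|\sigma|^{-\gamma}),\qquad|\nabla E_0(\sigma)|+|\nabla E_{-1}(\sigma)|\le C|\sigma|^{1-k}.
\]
For $t>0$ the function $E_{\pm t^2}(\sigma)=t^{k-2}E_{\pm1}(t\sigma)$ is a fundamental solution of $\Delta\pm t^2$. Since $k-1=2\gamma$, we have for all $\mu\le\mu_0$
\[
|\nabla E_\mu(\sigma)|\le C\left(|\sigma|^{1-k}+\mu_0^{\gamma/2}|\sigma|^{-\gamma}\right).
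\]
The right-hand side is locally integrable, and $O(|\sigma|^{-\gamma})$ at infinity. We take $e(\mu,\cdot)=(\p_\ell E_\mu)*b$, and let the derivatives $\p^\beta_\sigma$ fall on $b$.
\end{proof}

The next proposition concerns the operator $\Ba$ only. The decay in $z$ is gained by differentiating in $\sigma$, and this step requires $\alpha>0$.

\begin{proposition}\label{P:source}
Let $\nu\ge0$, and let $\beta$ be a multi-index with $|\beta|\ge1+\gamma+\nu/\alpha$. For all $\phi\in C_0^\infty(\Rm\setminus\{0\})$ and $b\in C_0^\infty(\Rk)$ there is $v\in C^2(\RN)$ which satisfies \eqref{decay} and
\begin{equation}\label{source}
(\Ba+1)v=\phi(z)\,\p^\beta b(\sigma).
\end{equation}
If $\phi$ is radial, then $v$ can be taken radial in $z$.
\end{proposition}

\begin{proof}
\emph{Step 1: the transversal operator.} Let $w(z)=\frac14|z|^{2\alpha}$ and $\K=L^2(\Rm,w\,dz)$. Formally $\Ba+1=w(\Delta_\sigma+T)$, with $T=w^{-1}(\Delta_z+1)$. To define $T$, consider in $\K$ the densely defined form
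\[
\mathfrak q(U)=\int_{\Rm}\left(|\nabla U|^2-|U|^2\right)dz,\qquad U\in W^{1,2}(\Rm)\cap\K.
\]
By \eqref{gap} in case (G), and the density of $C_0^\infty(\Rm)$ in $W^{1,2}(\Rm)\cap\K$, there is $\mu_0>0$ such that $\int(|\nabla U|^2+\mu_0w|U|^2)dz\ge3\int|U|^2dz$ on this domain. Therefore
\begin{equation}\label{coer}
\mathfrak q(U)+\mu_0\|U\|_{\K}^2\ \ge\ \frac13\int_{\Rm}\left(|\nabla U|^2+\mu_0w|U|^2\right)dz+\int_{\Rm}|U|^2dz.
\end{equation}
Thus $\mathfrak q$ is closed and bounded from below. Let $-T$ be the associated self-adjoint operator in $\K$. The spectrum of $T$ lies in $(-\infty,\mu_0]$, and $T$ commutes with the orthogonal transformations of $\Rm$. For $U\in\operatorname{Dom}(T)$ we have, in the sense of distributions,
\begin{equation}\label{T}
\Delta U=-U+w\,TU\qquad\text{in }\Rm.
\end{equation}

Let $\mathscr E=\bigcap_j\operatorname{Dom}(T^j)$, with the seminorms $\|T^jU\|_{\K}$, $j\ge0$. This space contains $C_0^\infty(\Rm\setminus\{0\})$, and $T$ acts continuously on it. We claim that there are continuous embeddings
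\begin{equation}\label{emb}
\mathscr E\hookrightarrow L^2(\Rm,dz),\qquad\mathscr E\hookrightarrow C^2(\overline D_r)\quad\text{for every }r>0.
\end{equation}
The first follows from \eqref{coer}, since $\mathfrak q(U)=-(TU,U)_{\K}$. Next, if $\mathscr E\hookrightarrow L^p_{loc}$ for some $2\le p<\infty$, then \eqref{T} and the interior $L^p$ estimates for the Laplacian give $\mathscr E\hookrightarrow W^{2,p}_{loc}$. By the Sobolev embedding theorem, after finitely many steps we arrive at $\mathscr E\hookrightarrow C^1(\overline D_r)$ for every $r$. Since $w$ is locally H\"older continuous, the Schauder estimates applied to \eqref{T} complete the proof of \eqref{emb}.

\emph{Step 2: decay in $\sigma$.} Write $\p^\beta=\p^{\beta'}\p_\ell$, let $e$ be as in Lemma \ref{L:scalar}, and let $\phi_0=\phi/w\in\mathscr E$. Using the spectral theorem we define
\[
V(\cdot,\sigma)=e(T,\sigma)\phi_0.
\]
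This function is radial in $z$ if $\phi$ is. The $\sigma$-derivatives of $e$ of each order are bounded uniformly in $\mu$. Hence, by Taylor's formula, $\sigma\mapsto V(\cdot,\sigma)$ is a smooth map from $\Rk$ to $\mathscr E$, and for every $j$ and every multi-index $\beta''$
\[
\|T^j\p_\sigma^{\beta''}V(\cdot,\sigma)\|_{\K}\le C_{\beta''}\jb\sigma^{-\gamma}\|T^j\phi_0\|_{\K}.
\]
By \eqref{emb}, $V$ and all its $\sigma$-derivatives belong to $C^2(\RN)$, and for every $r>0$
\begin{equation}\label{Vest}
\|V(\cdot,\sigma)\|_{L^2(\Rm)}\le C\jb\sigma^{-\gamma},\qquad\|\p_\sigma^{\beta''}V(\cdot,\sigma)\|_{C^2(\overline D_r)}\le C_{\beta'',r}\jb\sigma^{-\gamma}.
\end{equation}
Furthermore, $(\Delta_\sigma+T)V=\phi_0\,\p_\ell b$. Multiplying by $w$ and using \eqref{T}, we find $(\Ba+1)V=\phi\,\p_\ell b$. Therefore $v=\p_\sigma^{\beta'}V$ solves \eqref{source}, and by \eqref{Vest} it satisfies \eqref{decay} in each cylinder $\{|z|\le r\}$.

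\emph{Step 3: decay in $z$.} Fix $r\ge2$ with $\operatorname{supp}\phi\subset D_{r-1}$, and let $|z_0|\ge r$, $\sigma_0\in\Rk$. We use the same rescaling as in the proof of \cite[Proposition 2.3]{BG2}. In the set $\mathcal C=\{|y|<1,\ |\zeta|<1\}\subset\Rm\times\Rk$, the function $\tilde V(y,\zeta)=V(z_0+y,\sigma_0+|z_0|^\alpha\zeta)$ solves
\[
\Delta_y\tilde V+\frac{|z_0+y|^{2\alpha}}{4|z_0|^{2\alpha}}\Delta_\zeta\tilde V+\tilde V=0.
\]
The ellipticity constants of this equation, and the derivatives of every order of its coefficients, are controlled independently of $z_0$ and $\sigma_0$. Since $\jb{\sigma_0}\le C|z_0|^\alpha\jb{\sigma_0+|z_0|^\alpha\zeta}$ for $|\zeta|<1$, the first bound in \eqref{Vest} gives
\[
\|\tilde V\|_{L^2(\mathcal C)}\le C|z_0|^{\alpha\gamma}\jb{\sigma_0}^{-\gamma}.
\]
By interior elliptic estimates, each derivative of $\tilde V$ at the origin obeys a bound of the same form. Each $\sigma$-derivative of $V$ corresponds to $|z_0|^{-\alpha}$ times a $\zeta$-derivative of $\tilde V$, and so
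\[
|v(z_0,\sigma_0)|+|\nabla v(z_0,\sigma_0)|\le C|z_0|^{\alpha(\gamma-|\beta'|)}\jb{\sigma_0}^{-\gamma}.
\]
As $\alpha(|\beta'|-\gamma)\ge\nu$, the proof of \eqref{decay} is complete.
\end{proof}

\section{Proof of Theorems \ref{T:main}, \ref{T:liouville} and \ref{T:thin}}\label{S:proof}

Everything will follow from the case $p=1$ of \eqref{thin}. In the next four lemmas we assume that $f$ is a solution of $Pf=0$ in $\Om_0$ such that, for some $\nu\ge0$ and $\ve>0$,
\begin{equation}\label{small}
\liminf_{s\to\infty}\ s^{-\gamma}\int_{A_s}|f|\,\jb z^{-\nu}dx=0.
\end{equation}
Our aim is to show that $f\equiv0$. We set
\[
\nu_1=\nu+4\alpha+(\alpha+1)\gamma,\qquad a=R_0+3.
\]
We first observe that, under \eqref{small}, Green's formula has no contribution from infinity.

\begin{lemma}\label{L:green}
Suppose that $u\in L^2_{loc}(\RN)$ coincides with $f$ outside a compact set, and that $Pu=h$ in $\RN$, where $h\in L^2(\RN)$ has compact support. Then
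\[
\int_{\RN}u\,Pv\,dx=\int_{\RN}h\,v\,dx\qquad\text{for all }v\in\V_{\nu_1}.
\]
\end{lemma}

\begin{proof}
Let $\eta\in C^\infty(\R)$ be equal to $1$ on $(-\infty,\ve/3]$ and to $0$ on $[2\ve/3,\infty)$. For $s\ge1$ the function $\eta_s=\eta(\tau-s)$ belongs to $C_0^2(\RN)$. When $s$ is large, $\eta_s=1$ on the supports of $h$ and $Pv$, and $u=f$ in $A_s$. Testing the equation for $u$ with $\eta_sv$ then gives
\[
\int_{\RN}hv\,dx-\int_{\RN}u\,Pv\,dx=\int_{A_s}f\,\big(P(\eta_sv)-\eta_sPv\big)dx.
\]
By \eqref{coef}, \eqref{tau} and \eqref{decay}, we have in $A_s$
\[
|P(\eta_sv)-\eta_sPv|\le C\jb z^{4\alpha}(|v|+|\nabla v|)\le C\jb z^{4\alpha-\nu_1}\jb\sigma^{-\gamma}\le C\jb z^{-\nu}s^{-\gamma},
\]
with constants independent of $s$. It remains to let $s\to\infty$ along a sequence realising \eqref{small}.
\end{proof}

Fix $\chi\in C^\infty(\RN)$ with $\chi=0$ in $\{\rho\le R_0+1\}$ and $\chi=1$ in $\{\rho\ge R_0+2\}$. Extending $\chi f$ by zero, we let
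\begin{equation}\label{h}
h=P(\chi f)=2\nabla_X\chi\cdot\nabla_Xf+f\,\Lo\chi.
\end{equation}
This is an $L^2$ function with compact support in $\{\rho<a\}\subset D_a\times\Rk$. The next lemma passes from the frequencies of the guided waves to all frequencies.

\begin{lemma}\label{L:orth}
For every $\xi\ne0$, the function $\hat h(\cdot,\xi)$ is orthogonal in $L^2(D_a)$ to all $W\in L^2(D_a)$ such that $P_\xi W=0$ in $D_a$.
\end{lemma}

\begin{proof}
Fix $d$, $q$ and $Y\in\mathscr H_d$. For $t\in\mathbb C$ and $\omega\in\Sk$ define
\[
G(t,\omega)=\int_{\RN}h(z,\sigma)\,e^{-it\omega\cdot\sigma}\,F_{d,q}(|z|,t)\,\overline{\Pi_q^\omega Y(z)}\,dz\,d\sigma.
\]
Since $h$ has compact support, $G$ is continuous in $\omega$ and entire in $t$. Let $v$ be the function \eqref{mode}. We apply Lemma \ref{L:green} to $u=\chi f$ and to $\overline v$. As $P\overline v=0$, we obtain
\[
0=\int_{\RN}h\,\overline v\,dx=\int_{\Sk}G(t_j,\omega)\,\overline{g(\omega)}\,d\omega.
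\]
Here $g\in C^\infty(\Sk)$ is arbitrary, so $G(t_j,\omega)=0$ for all $j$ and $\omega$. The zeros $t_j>0$ of the entire function $G(\cdot,\omega)$ accumulate at $0$, and therefore $G\equiv0$. For $t>0$ this means that $\hat h(\cdot,t\omega)$ is orthogonal to all the functions \eqref{Phi}. We conclude by Lemma \ref{L:dense}.
\end{proof}

We can now fill the cavity.

\begin{lemma}\label{L:entire}
There is $u\in L^2_{loc}(\RN)$ such that $Pu=0$ in $\RN$ and $u=f$ in $\{\rho>a\}$.
\end{lemma}

\begin{proof}
Let $\xi\ne0$. Since $P_\xi$ is formally self-adjoint, the orthogonal complement of $P_\xi C_0^\infty(D_a)$ in $L^2(D_a)$ consists of the solutions of $P_\xi W=0$. By Lemma \ref{L:orth}, there are $U_j\in C_0^\infty(D_a)$ such that $P_\xi U_j\to\hat h(\cdot,\xi)$ in $L^2(D_a)$. For $\varphi\in C_0^\infty(\RN)$, the estimate \eqref{apriori} then gives
\begin{align*}
\left|\int_{D_a}\hat h(z,\xi)\,\overline{\hat\varphi(z,\xi)}\,dz\right|
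&=\lim_{j\to\infty}\left|\int_{D_a}U_j(z)\,\overline{P_\xi\hat\varphi(z,\xi)}\,dz\right|\\
&\le C_a\|\hat h(\cdot,\xi)\|_{L^2(D_a)}\,\|\widehat{P\varphi}(\cdot,\xi)\|_{L^2(D_a)}.
\end{align*}
We integrate in $\xi$, apply the Cauchy-Schwarz inequality and Plancherel's theorem, and replace $\varphi$ by $\overline\varphi$. The result is
\[
\left|\int_{\RN}h\,\varphi\,dx\right|\le C_a\|h\|_{L^2(\RN)}\|P\varphi\|_{L^2(D_a\times\Rk)}\qquad\text{for all }\varphi\in C_0^\infty(\RN).
\]
By the Hahn-Banach and Riesz theorems, there is $u_0\in L^2(\RN)$, vanishing for $|z|>a$, such that $\int u_0P\varphi\,dx=\int h\varphi\,dx$ for all such $\varphi$. That is, $Pu_0=h$ in $\RN$. In particular $Pu_0=0$ in $\{\rho>a\}$, and Lemma \ref{L:ucp} shows that $u_0=0$ there. The function $u=\chi f-u_0$ has the required properties.
\end{proof}

\begin{lemma}\label{L:poly}
There are an integer $L$ and continuous functions $c_\beta$ on $\Rm$ such that
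\[
f(z,\sigma)=\sum_{|\beta|<L}c_\beta(z)\,\sigma^\beta\qquad\text{in }\{\rho>a\}.
\]
\end{lemma}

\begin{proof}
Let $u$ be as in Lemma \ref{L:entire}. Applying Lemma \ref{L:green} once more, now with source zero, we find
\begin{equation}\label{annih}
\int_{\RN}u\,Pv\,dx=0\qquad\text{for all }v\in\V_{\nu_1}.
\end{equation}
Fix an integer $L\ge1+\gamma+(\nu_1+\gamma)/\alpha$. We claim that
\begin{equation}\label{claim}
\int_{\RN}u(z,\sigma)\,\phi(z)\,\p^\beta b(\sigma)\,dz\,d\sigma=0
\end{equation}
whenever $|\beta|=L$, $\phi\in C_0^\infty(\Rm\setminus\{0\})$ and $b\in C_0^\infty(\Rk)$. Let $v$ be given by Proposition \ref{P:source}, with $\nu_1+\gamma$ in place of $\nu$. In case (G) we have $v\in\V_{\nu_1}$, and \eqref{claim} is \eqref{annih}.

In case (H), suppose first that $\phi$ is radial. Then $v$ is radial in $z$, so that $Pv=(\mathscr B_1+1)v=\phi\,\p^\beta b$. For $x_0=(z_0,\sigma_0)\in\RN$ let $v_0(x)=v(x_0^{-1}\circ x)$. By \eqref{law}, the map $x\mapsto x_0^{-1}\circ x=(z-z_0,\sigma')$ is affine and preserves Lebesgue measure, and $|\sigma'-\sigma|\le C\jb z$ with $C=C(x_0)$. Hence $\jb{\sigma'}^{-\gamma}\le C\jb z^\gamma\jb\sigma^{-\gamma}$. Since $P$ is left-invariant, it follows that $v_0\in\V_{\nu_1}$. The function $u$ is smooth by \cite{Ho67}, and $\p_\sigma$ commutes with left translations. Thus \eqref{annih} for $v_0$ becomes, after a change of variable and an integration by parts,
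\[
\int_{\RN}(\p_\sigma^\beta u)(x_0\circ x)\,\phi(z)\,b(\sigma)\,dx=0.
\]
Take $\phi,b\ge0$ with integral one, $\phi$ radial and supported in $\{r<|z|<2r\}$, and $b$ supported in $\{|\sigma|<r\}$. Letting $r\to0$ we obtain $\p_\sigma^\beta u(x_0)=0$. As $x_0$ is arbitrary, \eqref{claim} holds in case (H) as well, for every $\phi$.

By \eqref{claim}, for each $\phi\in C_0^\infty(\Rm\setminus\{0\})$ the function $\sigma\mapsto\int u(z,\sigma)\phi(z)dz$ agrees a.e. with a polynomial of degree less than $L$. Monomials are linearly independent on every open set. We can therefore choose $b_\beta\in C_0^\infty(\Rk)$, supported in $\{2(\alpha+1)|\sigma|>a^{\alpha+1}\}$, such that $\int b_\beta(\sigma)\sigma^{\beta'}d\sigma=\delta_{\beta\beta'}$ for $|\beta|,|\beta'|<L$. Since $\Rm\times\operatorname{supp}b_\beta\subset\{\rho>a\}$, the functions
\[
c_\beta(z)=\int_{\Rk}f(z,\sigma)\,b_\beta(\sigma)\,d\sigma
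\]
are continuous on $\Rm$, and the coefficients of the above polynomial are $\int c_\beta\phi\,dz$. As $\phi$ is arbitrary, $u=\sum_{|\beta|<L}c_\beta(z)\sigma^\beta$ a.e. in $\RN$. The lemma follows by the continuity of $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:thin}]
For $p=1$ the exponent in \eqref{thin} is $\gamma$, so we must show that \eqref{small} implies $f\equiv0$. Assume \eqref{small}, and suppose that the functions $c_\beta$ in Lemma \ref{L:poly} are not all zero. Let $j$ be the largest $|\beta|$ for which $c_\beta\not\equiv0$, and choose $z_0\in\Rm$ and $\omega_0\in\Sk$ with $\sum_{|\beta|=j}c_\beta(z_0)\omega_0^\beta\ne0$. By continuity there are $c>0$, a ball $D$ about $z_0$, and an open cone $\Gamma\subset\Rk$ containing $\omega_0$, such that $|f(z,\sigma)|\ge c|\sigma|^j\ge c$ when $z\in D$, $\sigma\in\Gamma$ and $|\sigma|$ is large. The description of the sections of $A_s$ in Lemma \ref{L:gauge} then gives, for some $c'>0$ and all large $s$,
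\[
\int_{A_s}|f|\,\jb z^{-\nu}dx\ge c's^{k-1}\ge c's^\gamma.
\]
This contradicts \eqref{small}. Hence $f=0$ in $\{\rho>a\}$, and by Lemma \ref{L:ucp} we have $f\equiv0$ in $\Om_0$. This proves \eqref{thin} for $p=1$.

Let now $p>1$. The left-hand side of \eqref{thin} decreases as $\nu$ increases, so we may assume that $\nu>m+\alpha+1$. By the case $p=1$, H\"older's inequality and \eqref{vol},
\[
Ms^\gamma\le\int_{A_s}|f|\,\jb z^{-\nu}dx\le Cs^{(k-1)(1-\frac1p)}\left(\int_{A_s}|f|^p\jb z^{-\nu}dx\right)^{\frac1p}.
\]
Since $p\gamma-(k-1)(p-1)=(k-1)(1-\frac p2)$, we obtain \eqref{thin}.

For the sharpness, take $d=q=0$, $Y=1$ and $g=1$ in \eqref{mode}:
\begin{equation}\label{f0}
f_0(z,\sigma)=F_{0,0}(|z|,t_1)\int_{\Sk}e^{it_1\omega\cdot\sigma}d\omega.
\end{equation}
This is a real $C^2$ solution in $\RN$, with $f_0(0)\ne0$. By Lemma \ref{L:modes} it satisfies \eqref{decay} for every $\nu$. By the last inequality in \eqref{tau}, we then have $|f_0|\le C_\nu\jb z^{-\nu}s^{-\gamma}$ in $A_s$, again for every $\nu$. Now \eqref{vol} gives
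\begin{equation}\label{upper}
\int_{A_s}|f_0|^pdx\le Cs^{k-1-p\gamma}=Cs^{(k-1)(1-\frac p2)},\qquad s\ge1,
\end{equation}
which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\ve=1$ and $S=R^{\alpha+1}$. The ring $\{R<\rho<2R\}=\{S<\tau<2^{\alpha+1}S\}$ contains the disjoint sets $A_{S+j}$, $0\le j<\lfloor S\rfloor$. Adding the corresponding inequalities \eqref{thin} with $\nu=0$, we find for $1\le p<\infty$ and all large $R$
\begin{equation}\label{ringp}
\int_{R<\rho<2R}|f|^pdx\ \ge\ M\,R^{(\alpha+1)\left(k-\frac{(k-1)p}2\right)},
\end{equation}
with a new constant $M>0$. For $p=2$ this is \eqref{main}. On the other hand, up to a null set the ring is covered by $O(S)$ sets $A_s$ with $s\geq S$. Hence \eqref{upper} with $p=2$ gives $\int_{R<\rho<2R}|f_0|^2dx=O(R^{\alpha+1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:liouville}]
If $f\in L^p(\Om_0)$, then $\int_{R<\rho<2R}|f|^pdx\to0$ as $R\to\infty$. When $p\ge1$ and $(k-1)p\le2k$, the exponent in \eqref{ringp} is nonnegative, and so $f\equiv0$. When $0<p<1$, Proposition \ref{P:moser} shows that $f$ is bounded, and hence integrable, in $\{\rho>R_0+2\}$. Then \eqref{ringp} with $p=1$ again forces $f\equiv0$. Finally, the solution \eqref{f0} satisfies \eqref{decay} for every $\nu$. It is therefore bounded, and it belongs to $L^p(\RN)$ whenever $p\gamma>k$, that is, whenever $(k-1)p>2k$.
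\end{proof}

\end{document}
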